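# Algebraic relations among KP tau functions and moduli of bundles on algebraic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** All polynomial relations among the Schur coefficients of an arbitrary finite family of KP $\tau$-functions are determined. The family is divided into Darboux classes. To each class is attached either a Grassmannian or a moduli space of bundles on an algebraic curve. The Zariski closure of the joint KP orbit is obtained from the product of these spaces by imposing one condition: the determinants of the bundles lie in an algebraic subgroup of a product of generalized Jacobians. No convergence, genericity or finite-dimensionality is assumed. Determinantal equations for a single orbit closure, and independence criteria for several solutions, are given as applications.

**Contents.** 1. Introduction. 2. Background. Affine coordinates and KP flows. 3. Algebraic curves. 4. Examples and applications.

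## 1. Introduction

Since the work of Its and Matveev [IM] and Krichever [K1] in the 1970s, algebraic curves have been the main source of solutions of the KP hierarchy that satisfy additional differential equations. The prototype is $\wp'^2=4\wp^3-g_2\wp-g_3$. Its analogues in higher genus are the relations among Kleinian functions [BEL].

In the theory of Sato [Sa] and Segal and Wilson [SW], every solution is given by a series
$$\tau_W(\mathbf t)=\sum_\lambda \pi_\lambda(W)s_\lambda(\mathbf t),$$
whose coefficients are the Plücker coordinates of a point $W$ of an infinite Grassmannian. A relation among the logarithmic derivatives of $\tau_W$ is a polynomial vanishing on the orbit of $W$. Enolski and Harnad [EH] computed the coefficients for the $\tau$-function of a curve. They recovered relations among Kleinian functions from the Plücker relations, and conjectured that all such relations are indexed by Young diagrams (see also [EEG]).

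Three sources of relations beyond the hierarchy are known.

- A solution may be attached to a curve. This includes the higher rank solutions of Krichever and Novikov [KN] and the rational reductions [K2, HL1].
- Two solutions may be connected by Darboux transformations [HL2].
- Two curves may have related Jacobians.

In this paper we prove that there are no other sources, and we determine exactly which relations occur. Let $W_1,\dots,W_N$ be arbitrary. To each Darboux class $c$ among them we attach a space $\mathcal M_c$. It is either an open subset of a Grassmannian, or a moduli space of filtered vector bundles on a curve $X_c$. In the second case there is a determinant map to a generalized Jacobian $J_c$. Theorem 3.1 says that
$$\overline{\text{orbit of }(W_1,\dots,W_N)}\;=\;\overline{\text{image of }\Big\{\mathcal E\in\prod_c\mathcal M_c:\ \det\mathcal E\in B\Big\}},\tag{1.1}$$
where $B\subset\prod J_c$ is the algebraic subgroup generated by the flow directions.

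The closest earlier result is Mulase's theorem [M] that finite-dimensional KP orbits are generalized Jacobians, which underlies Shiota's proof of the Novikov conjecture [Sh]. Formula (1.1) covers orbits of any dimension, and any number of them. Ben-Zvi and Frenkel [BF] constructed integrable flows on the moduli of bundles over a given curve. Here the curve and the structure group are recovered from the solution, and the orbit closure is computed. The statement is analogous to Ratner's theorem on unipotent flows [Ra], but the proof is algebraic. Throughout, a relation has constant coefficients and holds identically in all the flow variables.

Section 2 fixes notation and records two consequences of the Miwa shift. Section 3 constructs the curves and moduli spaces and proves (1.1). Section 4 gives equations for the orbit closure of one $\tau$-function and independence criteria for several.

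## 2. Background. Affine coordinates and KP flows

### 2.1 The Grassmannian and Plücker coordinates

Let $V=\mathbb C((z^{-1}))$ and $V_-=z^{-1}\mathbb C[[z^{-1}]]$. Let $\langle\alpha,\beta\rangle$ be the coefficient of $z^{-1}$ in $\alpha\beta$. The big cell consists of the subspaces $W$ with $V=W\oplus V_-$. Such a $W$ and its annihilator $W^\perp$ have bases
$$w_j=z^j+\sum_{i\ge0}A_{ij}z^{-i-1},\qquad w_i^*=z^i-\sum_{j\ge0}A_{ij}z^{-j-1}.$$
The coordinate ring of the big cell is $R=\mathbb C[A_{ij}]$, and (see [EH])
$$\pi_{(a_1\dots a_r|b_1\dots b_r)}=(-1)^{b_1+\dots+b_r}\det(A_{a_ib_j}).$$
Let $P$ be the projector onto $W$ along $V_-$. Then $P^*=(1-P)^T$ is the projector onto $W^\perp$ along $V_-$.

Two subspaces are *commensurable* if their intersection has finite codimension in both. Points $W,W'$ are *Darboux equivalent* if $gW$ is commensurable with $W'$ for some $g\in V^\times$. Equivalently, $P'-gPg^{-1}$ has finite rank. The corresponding solutions are then connected by a finite chain of Darboux transformations [HL2].

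The *spectral field* of $W$, introduced by Casper, Horozov, Iliev and Yakimov [CHIY], is
$$F(W)=\{f\in V:\ [f,P]\text{ has finite rank}\}.$$
It depends only on the Darboux class of $W$.

### 2.2 The flows and the ideal of relations

Multiplication by $v\in V$ induces a derivation $\partial_v$ of $R$:
$$\partial_vP=(1-P)vP,\qquad \partial_vA_{ij}=\langle v,w_jw_i^*\rangle.\tag{2.1}$$
These derivations commute. Write $\partial_n=\partial_{z^n}$ and introduce times $t_n$ for all $n\in\mathbb Z$. The positive times are the KP variables. The negative times are gauge parameters, which multiply $\tau$ by the exponential of a linear function.

Given $W_1,\dots,W_N$, define
$$I(W_1,\dots,W_N)=\Big\{q\in R^{\otimes N}:\ \big(e^{\sum t_n\partial_n}q\big)(W_1,\dots,W_N)=0\text{ in }\mathbb C[[\mathbf t]]\Big\}.$$
This is the ideal of the joint orbit. The logarithmic derivatives of $\tau$ are elements of $R$, and those of order at least two are gauge invariant. We call the latter the *$\wp$-functions* of $\tau$. A polynomial in the $\wp$-functions of $\tau_{W_1},\dots,\tau_{W_N}$ vanishes identically in the KP variables if and only if it belongs to this ideal.

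Let $K$ be the fraction field of $\mathbb C[[\mathbf t]]$, and let $K_+\subset K$ be the corresponding field for the positive times. The series $A_{ij}(\mathbf t)$ define a point $\mathcal W$ of the big cell of $V_K=K((z^{-1}))$. With $\partial_n$ acting on coefficients, (2.1) gives
$$(\partial_n-z^n)\mathcal W\subset\mathcal W,\qquad(\partial_n+z^n)\mathcal W^\perp\subset\mathcal W^\perp.\tag{2.2}$$

### 2.3 Kernels and the Miwa shift

Set
$$\mathcal L=V_K((y^{-1})),\qquad \mathcal F=V_K\otimes_KV_K,\qquad\mathcal Q=\operatorname{Frac}\mathcal F,\qquad\mathcal H=\mathcal L/\mathcal F,$$
where $\mathcal F$ is embedded in the field $\mathcal L$ by $\varphi\otimes\chi\mapsto\varphi(z)\chi(y)$.

An operator $T$ on $V_K$ that vanishes on an open subspace is identified with the kernel $\sum_j(Tz^j)y^{-j-1}\in\mathcal L$. The operator $\varphi T\chi$ then corresponds to $(\varphi\otimes\chi)T$, and the operators of finite rank correspond to $\mathcal F$. The projector onto $\mathcal W$ has kernel
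$$S=\sum_{j\ge0}w_j(z)y^{-j-1}.$$
Since $Pz^n(1-P)$ has finite rank, (2.1) gives
$$\partial_nS\equiv(z^n-y^n)S\pmod{\mathcal F}.\tag{2.3}$$

Let $\sigma=\exp(-\sum_{n\ge1}\epsilon^n\partial_n/n)$ be the Miwa shift. It is a ring homomorphism $K\to K[[\epsilon]]$. Part (a) of the next lemma is the differential Fay identity.

**Lemma 2.1.**

(a) *We have $(1-\epsilon y)\,\sigma S-(1-\epsilon z)S=-\epsilon\,(\sigma w_0)(z)\,w_0^*(y)$.*

(b) *Put $\epsilon=1/y$. For $\nu=\sum\alpha_k\otimes\beta_k\in V_K\otimes_KV_K$, set*
$$\Phi_\nu=(y-z)\sum_k(\sigma\beta_k)(z)\,(\sigma\alpha_k)\big|_{z=y}\in\mathcal L.$$
*If $\nu\ne0$, then $\Phi_\nu\neq0$. Moreover, let $W,W'$ be any two points, let $g,g'\in V^\times$, and let $\alpha\in g^{-1}\mathcal W$, $\beta\in g'\mathcal W'^\perp$. Then $\Phi_{\alpha\otimes\beta}\in\mathcal F$ and*
$$\sigma(\alpha\beta)\equiv\Phi_{\alpha\otimes\beta}\;g(z)^{-1}S\,g(y)\pmod{\mathcal F}.$$

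**Proof.** By (2.2), the operator $(1-\epsilon z)^{-1}\sigma$ maps $\mathcal W$ into $\mathcal W[[\epsilon]]$, and $(1-\epsilon z)\sigma$ maps $\mathcal W^\perp$ into $\mathcal W^\perp[[\epsilon]]$.

(a) The series
$$\sigma w_j-\epsilon\,\sigma w_{j+1}-\epsilon A_{0j}\,\sigma w_0-(1-\epsilon z)w_j$$
lies in $(1-\epsilon z)\mathcal W[[\epsilon]]$ and contains only negative powers of $z$. Inspection of its lowest coefficient in $\epsilon$ shows that it vanishes. Multiply by $y^{-j-1}$ and sum over $j$.

(b) Write $\nu$ with independent $\beta_k$ and nonzero $\alpha_k$. The $\sigma\beta_k$ are independent over $K((\epsilon))$, and $(\sigma\alpha_k)|_{z=y}$ has the same leading term as $\alpha_k(y)$. Hence $\Phi_\nu\ne0$.

For the remaining assertions we may take $g=g'=1$. The series $(1-\epsilon z)\sigma\beta\in\mathcal W'^\perp[[\epsilon]]$ has bounded degree in $z$. It therefore involves finitely many basis vectors and lies in $\mathcal F$.

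Next, $\sigma\alpha/(y-z)$ is fixed by $P$. It differs from $(\sigma\alpha)|_{z=y}/(y-z)$ by a series of bounded degree in $z$, and $P$ maps such a series into $\mathcal F$. Since $P$ maps $1/(y-z)$ to $S$, we get
$$\sigma\alpha/(y-z)\equiv(\sigma\alpha)|_{z=y}\,S\pmod{\mathcal F}.$$
Multiply this by $(y-z)\sigma\beta$. $\square$

## 3. Algebraic curves

### 3.1 Rational kernels and the spectral field

Call a family $(T_n)_{n\in\mathbb Z}$ in $\mathcal L$ *tame* if it lies in $\mathbf A\otimes V_K+V_K\otimes\mathbf B$ for some finite-dimensional $\mathbf A,\mathbf B\subset V_K$. For $\Phi,\Psi\in\mathcal F$ with $\Phi\neq0$, the Leibniz rule shows that the families
$$\partial_n\Psi\qquad\text{and}\qquad\Phi^2\partial_n(\Psi/\Phi)\tag{3.1}$$
are tame.

We regard $\mathcal H$ as a $V_K$-bimodule. The ring $\mathcal F$ acts on $\mathcal H\otimes_{V_K}\mathcal H$ by $(\varphi\otimes\chi)\cdot(T\otimes T')=\varphi T\otimes T'\chi$.

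**Lemma 3.1.** *Let $S_i$ be the kernels of finitely many points, and let $\Phi_i\in\mathcal F$. If $\sum_i\Phi_i\partial_nS_i$ is tame, then $\sum_i\Phi_i\cdot(S_i\otimes S_i)=0$ in $\mathcal H\otimes_{V_K}\mathcal H$.*

**Proof.** Expanding the $\Phi_i$, write the family as $\sum_l\varphi_l(1-P_l)z^nP_l\chi_l$. Take $\xi\perp\mathbf A$ and $\eta\perp\mathbf B$. Tameness says that $\sum_l(P_l^*\varphi_l\xi)(P_l\chi_l\eta)$ is orthogonal to every $z^n$, so it is zero. For fixed $\xi$, the operator $\sum_l(P_l^*\varphi_l\xi)P_l\chi_l$ therefore has finite rank.

Let $\lambda:\mathcal H\to V_K$ be left linear, and put $c_l=\lambda(P_l\chi_l)$. Then $\sum c_lP_l^*\varphi_l\xi=0$ for all $\xi\perp\mathbf A$. By transposition, $\sum\varphi_l(1-P_l)c_l$ has finite rank. On a small open subspace this operator is multiplication by $\sum\varphi_lc_l$, so that sum vanishes. Hence $\sum\varphi_lP_lc_l=0$ in $\mathcal H$. Thus every map $1\otimes\lambda$ kills the tensor in question. $\square$

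**Proposition 3.1.** *The field $F(W)$ is either $\mathbb C$ or the function field of a curve. If $S\in\mathcal Q$, then $F(W)\neq\mathbb C$.*

**Proof.** Write $\delta_f=f(z)-f(y)$.

*Step 1: a finiteness statement.* Let $S$ be any kernel of infinite rank over a field $k$ of characteristic zero. The series $f\in V_k$ for which some $\delta_f^sS$ has finite rank form a field $\widetilde F$.

Suppose that $f\in\widetilde F\setminus k$, and take $s$ minimal. The class $\rho$ of $\delta_f^sS$ in
$$(V_k\otimes_k V_k)/(\delta_f)=V_k\otimes_{k(f)}V_k$$
is nonzero. For $g\in\widetilde F$, a power of $\delta_g$ kills $\rho$. The ring is reduced, so $\delta_g\rho=0$. Write $\rho=\sum a_l\otimes b_l$ with the least number of terms. Then $g$ preserves the $k(f)$-span of the $a_l$, and so $[\widetilde F:k(f)]<\infty$. For $k=\mathbb C$ this proves the first assertion (compare [CHIY]).

*Step 2: if $S\in\mathcal Q$, then $\widetilde F\ne K$.* The ideal $\mathfrak a=\{\Phi\in\mathcal F:\Phi S\in\mathcal F\}$ is nonzero and proper. Multiplication by $S$ embeds $\mathcal A=\mathcal F/\mathfrak a$ in $\mathcal H$. Consider the ring homomorphism
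$$\Delta:\mathcal F\to\mathcal A\otimes_{V_K}\mathcal A,\qquad\varphi\otimes\chi\mapsto(\varphi\otimes1)\otimes(1\otimes\chi).$$
By (3.1) and Lemma 3.1, $\Delta(\Phi^2)=0$ for all $\Phi\in\mathfrak a$. Put $\mathcal A_0=\mathcal F/\sqrt{\mathfrak a}$. The ring $\mathcal A_0\otimes_{V_K}\mathcal A_0$ is reduced, so $\sqrt{\mathfrak a}$ maps to zero in it.

Choose a nonzero element $\sum_{l=1}^d\varphi_l\otimes\chi_l$ of $\sqrt{\mathfrak a}$ with $d$ minimal. Then $d\ge2$, and we may normalize $\varphi_d=\chi_d=1$. Its image in $\mathcal A_0\otimes_{V_K}\mathcal A_0$ is
$$\sum_{l<d}\delta_{\varphi_l}\otimes(1\otimes\chi_l).$$
By minimality, the elements $1\otimes\chi_l$ with $l<d$ are left independent in $\mathcal A_0$. Hence $\delta_{\varphi_1}\in\sqrt{\mathfrak a}$, while $\varphi_1\notin K$.

*Step 3: the curve does not depend on $\mathbf t$.* Now form $\widetilde F$ over an algebraic closure $k$ of $K((\epsilon))$, with $\epsilon$ an independent scalar. It is the function field of a curve over $k$, and the valuation of $V_k$ defines a place $\infty$ on it.

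The field $\widetilde F$ is unchanged if $S$ is multiplied by a nonzero $\varphi(z)\chi(y)$, or altered by a kernel of finite rank. The negative times enter $S$ only through such a factor. Hence $\widetilde F$ is stable under the coefficientwise action of $\operatorname{Aut}(k/K_+)$. By Lemma 2.1(a) it is also stable under $\operatorname{Aut}(k/\sigma K)$.

The same is then true of each Riemann–Roch space $L(n\infty)\subset V_k$. Its reduced echelon basis therefore has coefficients in $K_+\cap\sigma K$. If $c=\sigma c'$ with $c\in K_+$, then setting $\epsilon=0$ gives $c=c'$. It follows that $\partial_nc=0$ for all $n\geq1$, so $c\in\mathbb C$. Thus $\widetilde F$ contains some $f\in V\setminus\mathbb C$.

*Step 4: the pole is simple.* Rank does not depend on the ground field, so some $\delta_f^s$ lies in $\mathfrak a$. Take $s$ minimal. Since $f$ does not depend on $\mathbf t$, the family $\delta_f^s\partial_nS$ is tame. Lemma 3.1 gives
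$$0=\Delta(\delta_f^s)=\sum_{0<j<s}\binom sj\,\delta_f^j\otimes\delta_f^{s-j}.$$
The elements $1,\delta_f,\dots,\delta_f^{s-1}$ of $\mathcal A$ are independent on either side, so $s=1$. Thus $[f,P]$ has finite rank over $K$. Its large minors vanish, and so it has finite rank at $\mathbf t=0$ as well. $\square$

**Remark 3.1.** The minimal rank argument in Step 2 is that of the Jacobson–Bourbaki correspondence, in Sweedler's coalgebra form [Sw]. The conclusion says that $S$ is an integrable kernel in the sense of [IIKS], with respect to the variable $f$.

**Proposition 3.2.** *Suppose that $W_1,\dots,W_N$ are pairwise inequivalent and have spectral field $\mathbb C$. Then $1,S_1,\dots,S_N$ are linearly independent over $\mathcal Q$.*

**Proof.** Otherwise, after renumbering,
$$S_1=Q_0+\sum_{i=2}^dQ_iS_i,$$
where $Q_i\in\mathcal Q$, the coefficients $Q_2,\dots,Q_d$ are nonzero, and $1,S_2,\dots,S_d$ are independent. Proposition 3.1 gives $d\ge2$. By (2.3), $\partial_nQ_i=0$ for all $n$ and all $i\ge2$.

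Let $\Phi$ be a common denominator of the $Q_i$. By (3.1) and Lemma 3.1,
$$\Phi^2\cdot(S_1\otimes S_1)=\sum_{i\ge2}(\Phi^2Q_i)\cdot(S_i\otimes S_i).\tag{3.2}$$
Map both tensor factors to $\mathcal L/\mathcal Q$, and call the middle variable $x$. The tensors $S_i\otimes S_j$ with $i,j\geq2$ are independent over $\mathcal Q\otimes_{V_K}\mathcal Q$. Comparing their coefficients gives, in $V_K((x^{-1}))((y^{-1}))$,
$$Q_i(z,x)Q_j(x,y)=\delta_{ij}Q_i(z,y).$$
Hence $d=2$. Comparing leading coefficients in $y$ gives $Q_2(z,y)=g(z)/g(y)$ with $g\in V^\times$.

Equation (3.2) now reads $\Phi^2\cdot(S_1\otimes Q_0+Q_0\otimes Q_2S_2)=0$. Write $\Phi^2=\sum\varphi_l\otimes\chi_l$ with independent $\varphi_l$ and nonzero $\chi_l$. Mapping only the first factor to $\mathcal L/\mathcal Q$ gives
$$\sum_l\varphi_lS_1\otimes Q_0\chi_l=0.$$
The $\varphi_lS_1$ are right independent, because $S_1\notin\mathcal Q$. Therefore $Q_0\in\mathcal F$. Thus $P_1-gP_2g^{-1}$ has finite rank, also at $\mathbf t=0$. This contradicts inequivalence. $\square$

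### 3.2 The moduli space of a Darboux class

Fix finitely many equivalent points $W_i$ with spectral field $F$. Choose $g_i\in V^\times$ so that the spaces $U_i=g_i^{-1}W_i$ are commensurable.

We shall construct a space $T$, maps $a:T\to V$ and $b:V\to T$ with $ab=1$, and subspaces $E\subset T$ and $\Lambda_i\subset\ker a$, such that
$$T=E\oplus b(g_i^{-1}V_-)\oplus\Lambda_i,\qquad g_i^{-1}P_ig_i=a\,\Pi_i\,b.\tag{3.3}$$
Here $\Pi_i$ is the projector onto $E$ in this decomposition.

Call a subspace $E'\subset T$ *admissible* if the same decompositions hold with $E'$ in place of $E$. The second formula in (3.3) then defines points of the big cell,
$$W_i(E')=g_i\,a\big(E'\cap(bV+\Lambda_i)\big).\tag{3.4}$$
By (2.1), this map carries the infinitesimal motion of $E'$ by the operator $bva$ to $\partial_v$.

**The case $F=\mathbb C$.** Put $D=\sum U_i/\bigcap U_i$ and $T=V\oplus D$, with the evident maps $a$ and $b$. Let $E$ be the graph of $\sum U_i\to D$, and let $\Lambda_i$ be the image of $U_i$ in $D$. Then (3.3) holds.

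Let $\mathcal M$ be the space of admissible $E'$. It is open in an infinite-dimensional affine space, and its cotangent space at $E'$ is $E'\otimes E'^\perp$. The conditions $E\cap D=0$ and $E+V=T$ are open, and we have $\sum\Lambda_i=D$ and $\bigcap\Lambda_i=0$. Consequently, at the $K$-point given by the orbit, $a\otimes b^T$ identifies the cotangent space with
$$\Big(\sum g_i^{-1}\mathcal W_i\Big)\otimes_K\Big(\sum g_i\mathcal W_i^\perp\Big).\tag{3.5}$$
The covector $\alpha\otimes\beta$ takes the value $\langle v,\alpha\beta\rangle$ on $\partial_v$.

**The case $F\ne\mathbb C$.** Let $X$ be the smooth projective curve with function field $F$, and let $\mathbb A$ be its ring of adeles. The inclusion $F\subset V$ defines a point $\infty\in X$, and $V$ is a finite extension of the completion $F_\infty$. "Compact" will mean linearly compact.

**Proposition 3.3.** *There are finite-dimensional $F$-spaces $E_0\subset E_1\subset E$, and $F_\infty$-linear maps*
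$$b:V\to E_1\otimes F_\infty,\qquad a:(E/E_0)\otimes F_\infty\to V,\qquad ab=1,$$
*with the following properties.*

1. *Formulas (3.3) hold for $T=E\otimes_F\mathbb A$, with each $\Lambda_i$ open and compact in $\ker a$.*
2. *The map $a$ identifies $E/E_0$ with $E_a:=F\sum U_i$. The map $b^T$ identifies $\operatorname{Hom}_F(E_1,\Omega_F)$ with $E_b:=F\sum U_i^\perp$.*

**Proof.** We use commutators as in Tate's definition of residues [T]. Let $\Theta:T_1\to T_2$ be an operator between spaces of the form $V$ or $\mathbb A^n$. Assume that it vanishes on an open subspace and that $[f,\Theta]$ has finite rank for all $f\in F$.

The derivation $f\mapsto[f,\Theta]$ defines an $F\otimes_{\mathbb C}F$-linear map from $\mathfrak d=\ker(F\otimes F\to F)$ to the free module $M=T_2\otimes_{\mathbb C}T_1^\vee$. Its reduction modulo $\mathfrak d$ is a map
$$\operatorname{res}\Theta:\Omega_F\to T_2\otimes_FT_1^\vee.$$

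If $\operatorname{res}\Theta=0$, then $\Theta$ has finite rank. Indeed, the ideal $\mathfrak d$ is invertible, so a linear map $\mathfrak d\to\mathfrak dM$ is multiplication by some $\Theta_0\in M$. Then $\Theta-\Theta_0$ is $F$-linear and vanishes on an open subspace, so it is zero.

Use a nonzero rational differential to identify $\mathbb A$ with its dual, so that $F^\perp=F$. Fix a continuous projector $\Pi_F:\mathbb A\to F$. Its residue takes values in $F$, and is nonzero because $\Pi_F$ has infinite rank.

Write $P_i'=g_i^{-1}P_ig_i$. These operators have a common residue, with values in $E_a\otimes_FE_b$. Express it as
$$(\operatorname{res}\Pi_F)\sum_{l=1}^m a_l\otimes b_l,$$
with both families $(a_l)$ and $(b_l)$ independent over $F$. Put $\bar E=F^m$. Let $\bar a$ and $\bar b^T$ be the maps $F_\infty^m\to V$ given by these families, and let $\bar\Pi=\Pi_F^{\oplus m}$. By the preceding paragraph,
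$$P_i'-\bar a\,\bar\Pi\,\bar b\quad\text{has finite rank.}\tag{3.6}$$
It follows that $1-\bar a\bar b$ differs from $(1-P_i')-\bar a(1-\bar\Pi)\bar b$ by an operator of finite rank. So it has bounded image. It is also $F$-linear, and hence zero.

Formula (3.6) and its transpose show that $E_a$ and $E_b$ are finite-dimensional over $F$, and that the operator (3.6) lies in $E_a\otimes_{\mathbb C}E_b$. Complete $(a_l)$ and $(b_l)$ to bases of $E_a$ and $E_b$. This defines
$$E=E_0\oplus\bar E\oplus E_2,\qquad E_1=E_0\oplus\bar E,\qquad a=(0,\bar a,a'),\qquad b=(b',\bar b,0),$$
with property 2. Lift (3.6) to $E\otimes_{\mathbb C}E^\perp$ and add the lift to $\Pi_F^{\oplus\dim E}$. The result is a continuous projector $\Pi$ onto $E$ with $a\Pi b=P_i'$.

Finally put
$$\Pi'=\Pi-\Pi b(1-P_i')a(1-\Pi),\qquad \Pi_i=\Pi'+\Pi'bP_i'a(1-\Pi').$$
These are continuous projectors onto $E$. Direct multiplication gives
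$$a\Pi_ib=P_i',\qquad\Pi_ib(1-P_i')=0,\qquad P_i'a(1-\Pi_i)=0.$$
Hence $\ker\Pi_i=b(g_i^{-1}V_-)\oplus\Lambda_i$, where $\Lambda_i=\ker\Pi_i\cap\ker a$. $\square$

In what follows, any data with properties 1 and 2 may be used. Formula (3.6), with $\bar E=E_1/E_0$, holds for all such data, because two continuous projectors onto $E$ differ by an operator of finite rank.

Let $G$ be the group of automorphisms of the flag $E_0\subset E_1\subset E$ that act trivially on $E_0$ and on $E/E_1$. Its Lie algebra is
$$\mathfrak g=\operatorname{Hom}_F(E/E_0,E_1).$$
A $G$-bundle is a vector bundle with such a flag whose two outer graded pieces are trivialized.

Extend $E$ to a $G$-bundle $\mathcal E^0$ on $X$. Choose a finite set $\Sigma\ni\infty$ outside which every $\Lambda_i$ is the product of the completed stalks of $\mathcal E^0$. Define $\mathcal M$ to be the moduli space of $G$-bundles $\mathcal E$ of degree $\deg\mathcal E^0$, identified with $\mathcal E^0$ on the formal neighbourhood of $\Sigma$.

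The rational sections of $\mathcal E$ form a subspace $E'\subset T$. The local identifications chosen outside $\Sigma$ do not affect (3.4). Admissibility is an open condition, and $\mathcal E\mapsto W_i(\mathcal E)$ is a morphism on the admissible locus.

Let $J$ be the group of line bundles of degree zero that are trivialized on the formal neighbourhood of $\Sigma$. We write $\det:\mathcal M\to J$ for the determinant relative to $\mathcal E^0$.

We use three standard facts about moduli of bundles (compare [BF] and [FB, Ch. 18]).

- **(M1)** $\mathcal M$ and $J$ are the limits of the smooth stacks $\mathcal M^{(k)}$ and the algebraic groups $J^{(k)}$ defined by identifications over the divisor $k\Sigma$. For large $k$, $\mathcal M^{(k)}$ is an algebraic space near $\mathcal E^0$. The map $\det:\mathcal M^{(k)}\to J^{(k)}$ is smooth and surjective. Its fibres are irreducible, since bundles of fixed determinant, extensions and level structures all vary in irreducible families.
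- **(M2)** The cotangent space at $\mathcal E$ is $H^0(X\setminus\Sigma,(\operatorname{ad}\mathcal E)^*\otimes\Omega_X)$. Regluing at $\infty$ by $bva\in\mathfrak g\otimes F_\infty$ defines a vector field $\partial_v$, on which a covector $\phi$ takes the value $\operatorname{Res}_\infty\phi(bva)$. Its image in $J$ is the invariant vector field defined by $\operatorname{tr}_{V/F_\infty}v$.
- **(M3)** The field $\partial_v$ lifts to a derivation $\nabla_v$ of the universal bundle $\operatorname{ad}\mathcal E$ over $X\setminus\{\infty\}$. Under the identification at $\infty$, it is $\nabla_v=\partial_v-\operatorname{ad}(bva)$.

### 3.3 The Lie algebra generated by the flows

Now let $W_1,\dots,W_N$ be arbitrary, and apply Section 3.2 to each of their Darboux classes $c$. In this subsection $c$ runs over the classes with $F_c\ne\mathbb C$.

Let $\bar V$ be the field of Puiseux series, which is an algebraic closure of $V$. Put
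$$\bar{\mathfrak g}_c=\mathfrak g_c\otimes_{F_c}\bar V,\qquad\bar{\mathfrak g}=\bigoplus_c\bar{\mathfrak g}_c,\qquad m_c=\dim\bar E_c.$$
Let $\bar{\mathfrak g}_c'$ be the traceless part of $\bar{\mathfrak g}_c$, and let $\bar{\mathfrak g}'=\bigoplus\bar{\mathfrak g}_c'$. Matrix multiplication shows that $[\bar{\mathfrak g}_c,\bar{\mathfrak g}_c']=\bar{\mathfrak g}_c'$, and that $\bar{\mathfrak g}_c'$ is perfect when $m_c\ge2$.

The algebra $V\otimes_{F_{c,\infty}}\bar V$ has one primitive idempotent for each embedding of $V$ in $\bar V$ over $F_{c,\infty}$. Under $v\mapsto bva$, the idempotent of the identity embedding gives a rank one idempotent $p_c\in\bar{\mathfrak g}_c$. For $\iota\in\operatorname{Aut}(\bar V/\mathbb C)$, set
$$p^\iota=\sum_{c:\ \iota|_{F_c}=\mathrm{id}}\iota(p_c),\qquad p=p^{\mathrm{id}}.$$

**Lemma 3.2.** *A subspace of $\bar{\mathfrak g}$ that contains $p$ and is normalized by every $p^\iota$ contains $\bar{\mathfrak g}'$.*

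**Proof.** Let $\mathfrak l$ be the Lie algebra generated by the $p^\iota$.

*Step 1: $\mathfrak l$ maps onto each $\bar{\mathfrak g}_c$.* We drop the index $c$ in this step. The image $\mathfrak l_1$ is stable under $\operatorname{Aut}(\bar V/F)$, so it is defined over $F$. It contains $bVa$.

An invariant $F$-subspace of $E$ is either killed by $a$, or contains $bV$ after completion. By property 2, it lies in $E_0$ or contains $E_1$. So $\bar E$ is simple over $F$.

Let $d$ be an endomorphism of this simple module. It commutes with $\bar bV\bar a$, so $d\bar b=\bar bg$ and $\bar ad=g\bar a$ for some $g\in V$. Since $[d,\bar\Pi]$ has finite rank, (3.6) gives $g\in F$. Then $d-g$ is not invertible, so $d=g$. Thus $\bar E$ is absolutely simple.

Write $p=e\otimes e^*$. The eigenspaces of $\operatorname{ad}p$ in $\mathfrak l_1$ for the eigenvalues $-1$ and $1$ have the form $Y\otimes e^*$ and $e\otimes Y'$. The space $\bar Ve+Y$ is an $\mathfrak l_1$-submodule, and it maps onto $\bar E\otimes\bar V$ by absolute simplicity.

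Applying $ba$ shows that every submodule of $E_1\otimes\bar V$ which maps onto $\bar E\otimes\bar V$ contains $bV$. So there is a smallest such submodule. Being unique, it is defined over $F$, and it therefore equals $E_1\otimes\bar V$. Hence $\bar Ve+Y=E_1\otimes\bar V$. Dually, $\bar Ve^*+Y'=(E/E_0)^*\otimes\bar V$. The element $p$, the two eigenspaces and their brackets now span $\mathfrak g\otimes\bar V$.

*Step 2: two classes $c\neq d$.* By Goursat's lemma, the image of $\mathfrak l$ in $\bar{\mathfrak g}_c\oplus\bar{\mathfrak g}_d$ is the fibre product over a common quotient $\mathfrak q$. We claim that $\mathfrak q$ is abelian, and that $\mathfrak q=0$ if $m_c=m_d=1$.

If $F_c\ne F_d$, we may assume that $F_d\not\subset F_c$. Choose $\iota$ that is the identity on $F_c$ but not on $F_d$. Then $p^\iota$ maps to $(\iota p_c,0)$. A rank one idempotent generates $\bar{\mathfrak g}_c$ as an ideal, so $\mathfrak q=0$.

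Suppose that $F_c=F_d=F$ and that the claim fails. Then there is an algebra isomorphism
$$\operatorname{End}(\bar E_c\otimes\bar V)\cong\operatorname{End}(\bar E_d\otimes\bar V)$$
taking $\iota p_c$ to $\iota p_d$ for all $\iota\in\operatorname{Aut}(\bar V/F)$. This is trivial if $m_c=m_d=1$. Otherwise perfectness shows that $\mathfrak q$ is not solvable, and dividing it by its radical gives $\mathfrak{pgl}_{m_c}\cong\mathfrak{pgl}_{m_d}$. This isomorphism matches rank one idempotents modulo scalars. An outer automorphism cannot do so, and hence the isomorphism comes from one of algebras.

By Step 1 the algebra isomorphism is unique, so it is defined over $F$. By the Skolem–Noether theorem it is induced by an $F$-isomorphism $u:\bar E_c\to\bar E_d$. The map $u$ intertwines the two actions of $V$. Hence $\bar a_du=g\bar a_c$ and $u\bar b_c=\bar b_dg$ for some $g\in V^\times$. By (3.6) the classes $c$ and $d$ coincide, a contradiction.

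*Step 3: all classes.* Let $\mathfrak k_d$ be the kernel of $\mathfrak l\to\bar{\mathfrak g}_d$. For $c\ne d$, its image in $\bar{\mathfrak g}_c$ contains $\bar{\mathfrak g}_c'$. The image is all of $\bar{\mathfrak g}_c$ if $m_c=m_d=1$.

If $m_c\ge2$, an iterated commutator of all the $\mathfrak k_d$ with $d\ne c$ shows that $\bar{\mathfrak g}_c'\subset\mathfrak l$. If $m_c=1$, take an iterated commutator of $[\mathfrak l,\mathfrak l]$ with the $\mathfrak k_d$ for which $d\ne c$ and $m_d=1$. Its remaining components lie in summands already known to be in $\mathfrak l$, so again $\bar{\mathfrak g}_c'\subset\mathfrak l$.

The given subspace therefore contains $[\bar{\mathfrak g}_c',p_c]$ and is normalized by $\bar{\mathfrak g}_c'$. Hence it contains $\bar{\mathfrak g}_c'$. $\square$

### 3.4 The closure of the joint orbit

Put $\mathcal M=\prod_c\mathcal M_c$ and $J=\prod_cJ_c$, where $J_c$ is trivial when $F_c=\mathbb C$. The orbit of the base point under the commuting fields $\partial_n$ is a $\mathbb C[[\mathbf t]]$-point of $\mathcal M$. It maps to $(\mathcal W_1,\dots,\mathcal W_N)$.

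**Proposition 3.4.** *At this point, taken over $K$, every covector that annihilates all the $\partial_n$ is pulled back from $J$.*

**Proof.** Let $\phi=(\phi_c)$ be such a covector. Define $s_c\in V_K$ by $\phi_c(\partial_v)=\langle v,s_c\rangle$. Then
$$\sum_cs_c=0.\tag{3.7}$$

*Step 1: classes without a curve.* Apply $\sigma$ to (3.7), with $\epsilon=1/y$.

Suppose that $F_c\ne\mathbb C$. The space $E'$ is stable under $F_c$, so $[f,\Pi_i]$ has finite rank for $f\in F_c$. Hence $S_i\in\mathcal Q$ for the members of this class.

The sections that occur in (3.4), and those that define $\mathcal W_j^\perp$ in the dual way, give covectors $e\otimes e^*$. The series of such a covector is a product $\alpha\beta$ with $\alpha\in g_i^{-1}\mathcal W_i$ and $\beta\in g_j\mathcal W_j^\perp$. By property 2, these covectors span $\mathfrak g_c^*\otimes\Omega_{F_c}$ at $\mathbf t=0$. They therefore span the corresponding space over $\operatorname{Frac}(F_c\otimes K)$. Since $\sigma$ maps this field into $\mathcal Q$, Lemma 2.1(b) gives $\sigma s_c\in\mathcal Q$.

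Suppose that $F_c=\mathbb C$, and regard $\phi_c$ as a tensor in (3.5). By (3.3), the kernels $g_i(z)^{-1}S_ig_i(y)$ in this class agree modulo $\mathcal F$. Call one of them $S_c$. Lemma 2.1(b) gives $\sigma s_c\equiv\Phi_{\phi_c}S_c$ modulo $\mathcal F$.

Altogether, $\sum_{F_c=\mathbb C}\Phi_{\phi_c}S_c\in\mathcal Q$. By Proposition 3.2 and Lemma 2.1(b), all these $\phi_c$ vanish. From now on we consider only the classes with $F_c\neq\mathbb C$, and assume that there is at least one.

*Step 2: a subspace stable under the flows.* Let $\bar V_K$ be the field of Puiseux series over $K$, and let $\mathbf L=\operatorname{Frac}(\bar V\otimes_{\mathbb C}K)\subset\bar V_K$. Let $\mathbf g$ be the direct sum of the generic fibres of the bundles $\operatorname{ad}\mathcal E_c$, with scalars extended to $\mathbf L$. The identifications at infinity give $\mathbf g\otimes\bar V_K=\bar{\mathfrak g}\otimes\bar V_K$. Put
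$$\mathbf N=\{\psi\in\mathbf g^*:\psi(p)=0\},\qquad\mathbf h=\mathbf N^\perp\subset\mathbf g.$$

We have $\phi_c(bva)=\operatorname{tr}_{V/F_{c,\infty}}(v\,\phi_c(p_c))$. Hence $\phi_c(p_c)=s_c\,dz$, up to a fixed sign. So (3.7) says that $\phi/dz\in\mathbf N$.

The differences $\operatorname{tr}_c-\operatorname{tr}_d$ of the trace functionals also belong to $\mathbf N$. It suffices to prove that
$$\dim\mathbf h\ge\dim\bar{\mathfrak g}'+1.\tag{3.8}$$
Indeed, these differences then span $\mathbf N$. Each $\phi_c$ is thus a scalar differential times the trace, which is the assertion.

The derivations $\nabla_n$ of (M3) extend to $\mathbf g$, with $\bar V$ constant. They kill $p$, so they preserve $\mathbf N$ and $\mathbf h$.

*Step 3: growth in $n$.* Fix $\iota\in\operatorname{Aut}(\bar V/\mathbb C)$, and embed $\mathbf L$ in $\bar V_K$ by $\iota^{-1}\otimes1$. The restriction of this embedding to $F_c$ determines a point $x_c\in X_c$. Choose a local frame of $\operatorname{ad}\mathcal E_c$ there.

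If $x_c\ne\infty$, then $\nabla_n-\partial_n$ is regular at $x_c$ for every $n$. If $x_c=\infty$, take a frame coming from $\mathcal E_c^0$. Then
$$\nabla_n=\partial_n-\sum_\kappa\kappa(z)^n\operatorname{ad}\kappa(p_c),$$
where $\kappa$ runs over the continuous embeddings $V\to\bar V$ that agree with $\iota^{-1}$ on $F_c$. Let $q_\kappa$ be the sum of the $\kappa(p_c)$ over the classes in which $\kappa$ occurs.

Take $h\in\mathbf h$ and $\psi\in\mathbf N$, so that $\psi(\nabla_nh)=0$. The operator $\partial_n$ acts on coefficients and does not raise degrees in $z$. Hence the degree of
$$\sum_\kappa\kappa(z)^n\,\psi([q_\kappa,h])$$
is bounded independently of $n$. The finitely many series $\kappa(z)$ are distinct and have positive degree. Inverting their Vandermonde matrix shows that each term is bounded separately, and hence vanishes. In particular,
$$\psi([q_{\mathrm{id}},h])=0,\qquad q_{\mathrm{id}}=\sum_{c:\ \iota|_{F_c}=\mathrm{id}}p_c.\tag{3.9}$$

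*Step 4: specialization to $\mathbf t=0$.* Give $t_n$ the weight $|n|+1$, and order monomials first by weight and then lexicographically. Taking the lowest monomial defines a valuation ring $\mathcal O$ of $K$. It contains $\mathbb C[[\mathbf t]]$, has residue field $\mathbb C$, and reduces each $t_n$ to zero. The localization of $\bar V\otimes\mathcal O$ at the kernel of its map to $\bar V$ is a valuation ring of $\mathbf L$, stable under every $\iota\otimes1$.

The bundles $\mathcal E_c$ are defined over $\mathcal O$. They give a lattice in $\mathbf g$ with reduction $\bar{\mathfrak g}$. The spaces $\mathbf h$ and $\mathbf N$ reduce to spaces $\mathfrak h$ and $\mathfrak h^\perp$ of the same dimensions.

After clearing unit denominators, the elements of these reductions lift to sections defined over $\bar V\otimes\mathcal O$. The expansions of such sections at infinity have coefficients in $\mathcal O$. So the identities $\psi(p)=0$ and (3.9) can be reduced.

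The first identity shows that $p\in\mathfrak h$. Applying $\iota$ to the second shows that $p^\iota$ normalizes $\mathfrak h$. By Lemma 3.2, $\mathfrak h\supset\bar{\mathfrak g}'\oplus\bar Vp$. This proves (3.8). $\square$

Let $B^{(k)}$ be the smallest algebraic subgroup of $J^{(k)}$ whose Lie algebra contains all the flow directions
$$\big(\operatorname{tr}_{V/F_{c,\infty}}z^n\big)_c,\qquad n\in\mathbb Z.$$
These groups are connected and map onto one another. Let $B\subset J$ be their limit.

**Theorem 3.1.** *Let $W_1,\dots,W_N$ be arbitrary points of the big cell. A polynomial $q\in R^{\otimes N}$ belongs to $I(W_1,\dots,W_N)$ if and only if*
$$q\big(W_1(\mathcal E),\dots,W_N(\mathcal E)\big)=0\quad\text{for all admissible }\mathcal E\in\mathcal M\text{ with }\det\mathcal E\in B.$$

**Proof.** The pullback of $q$ is defined on a finite-dimensional approximation $\mathcal M^{(k)}$. For the classes with $F_c=\mathbb C$, this means that we retain finitely many affine coordinates.

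Let $Z$ be the Zariski closure of the orbit in $\mathcal M^{(k)}$. It is irreducible, and the $K$-point lies over its generic point. The orbit maps to a formal subgroup of $J^{(k)}$ whose closure is $B^{(k)}$. So $Z$ lies in $\det^{-1}(B^{(k)})$ and dominates $B^{(k)}$.

If a function vanishes on $Z$, then its differential at the $K$-point annihilates all the $\partial_n$. By Proposition 3.4, the generic tangent space of $Z$ therefore contains the tangent space to the fibre of $\det$. By generic smoothness, it also maps onto the tangent space of $B^{(k)}$. Hence
$$\dim Z=\dim\det\nolimits^{-1}(B^{(k)}).$$
By (M1), $\det^{-1}(B^{(k)})$ is smooth and irreducible, so it equals $Z$. Finally, $\det^{-1}(B)$ maps onto $\det^{-1}(B^{(k)})$. $\square$

## 4. Examples and applications

### 4.1 Relations for a single $\tau$-function

For a square matrix $f$ over $F(W)$, consider the operator $(1-P)fP$ on the corresponding sum of copies of $V$. Its matrix $H_f$ has the entries $\langle f_{kl}w_j,w_i^*\rangle\in R$, and it has finite rank $d_f$ at the point $W$.

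Let $D(W)\subset R$ be the ideal generated by the minors of size $d_f+1$ of all the matrices $H_f$. Let $\mathfrak m$ be the maximal ideal of $W$.

**Theorem 4.1.** *If $F(W)=\mathbb C$, then $I(W)=0$. Otherwise $I(W)$ is the ideal of the points $W(\mathcal E)$, where $\mathcal E$ runs over all admissible $G$-bundles in $\mathcal M$. In both cases*
$$I(W)=\bigcap_{k\ge1}\big(D(W)+\mathfrak m^k\big).$$

Thus every relation is a formal consequence of the Plücker relations and of rank conditions on the matrices $H_f$.

**Proof.** If $F(W)=\mathbb C$, then $\mathcal M$ is the big cell and $D(W)=0$, so Theorem 3.1 gives both assertions.

Otherwise, the maps $V\to F_\infty\to H^1(X,\mathcal O_X(-k\Sigma))$ are surjective. Hence $B=J$, and Theorem 3.1 gives the description of $I(W)$ by bundles.

By (2.1), $\partial_v$ acts on $H_f$ by row and column operations. So $D(W)$ is stable under the flows, and $D(W)\subset I(W)$. Derivatives of order less than $k$ of elements of $\mathfrak m^k$ vanish at $W$. Hence the whole intersection lies in $I(W)$.

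For the converse, identify $\mathfrak m/\mathfrak m^2$ with $W\otimes W^\perp$. By property 2, the kernel of its map to the cotangent space of $\mathcal M$ is
$$N_0=\ker(W\otimes_{\mathbb C}W^\perp\to V\otimes_FV).$$
Let $\sum\alpha_l\otimes\beta_l\in N_0$. Let $e$ be a column vector whose entries form an $F$-basis of the span of the $\alpha_l$. Write $\alpha=Ce$ and $e=C'\alpha$ with matrices $C,C'$ over $F$. Then $f=CC'$ satisfies $f\alpha=\alpha$ and $f^T\beta=0$.

The vectors $\alpha$ and $\beta$ lie in the right and left kernels of $H_f$ at $W$. Border a maximal nonzero minor of $H_f$ by the corresponding combinations of columns and rows. The result belongs to $D(W)$. Its differential at $W$ is a nonzero multiple of
$$\langle f^T\beta,dP\,\alpha\rangle-\langle\beta,dP\,f\alpha\rangle=-\sum_l\langle\beta_l,dP\,\alpha_l\rangle.$$
So every element of $N_0$ is the linear part of an element of $D(W)$.

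Now let $q\in I(W)\cap\mathfrak m^k$. It vanishes on $\mathcal M$, which is a limit of smooth spaces with smooth transition maps. Its term of degree $k$ therefore lies in the ideal generated by $N_0$. Hence $q\in D(W)+\mathfrak m^{k+1}$, and induction on $k$ completes the proof. $\square$

### 4.2 Solutions of arbitrary rank on smooth curves

Put $A(W)=\{f\in V:fW\subset W\}$. We consider points of two kinds:

1. those with $F(W)=\mathbb C$;
2. those for which $A(W)$ is the coordinate ring of $X\setminus\{\infty\}$ for a smooth projective curve $X$.

The second kind includes the $\tau$-functions of [EH] and the Krichever–Novikov solutions of any rank with smooth spectral curve. For such a point, every $A(W)$-stable point of the big cell defines a vector bundle on $X$, by gluing with $V_-$ at infinity.

**Corollary 4.1.** *Let $W_1,\dots,W_N$ be pairwise inequivalent points of these two kinds. Let $\bar B$ be the smallest abelian subvariety of $\prod\operatorname{Jac}(X_i)$ tangent to the flow directions.*

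*A polynomial in the $\wp$-functions of the $\tau_{W_i}$ vanishes identically if and only if it vanishes at every tuple $(W_i')$ such that*
$$A(W_i)W_i'\subset W_i'\ \text{ for all }i,\qquad\big(\det W_i'\otimes(\det W_i)^{-1}\big)_i\in\bar B.$$
*Here the Jacobians and determinants refer to the points of the second kind. If no two of the Jacobians have a common isogeny factor, then the $N$ fields of $\wp$-functions are algebraically independent over $\mathbb C$.*

**Proof.** Let $W$ be of the second kind, and put $A=A(W)$. For $g\in F(W)$, the finite-dimensional $A$-module $(gW+W)/W$ is killed by a nonzero element of $A$. Hence $F(W)=\operatorname{Frac}A$.

We may therefore take
$$E_0=0,\qquad E_1=E=F(W)\,W,\qquad\Lambda=\prod_{x\ne\infty}W\otimes_A\widehat{\mathcal O}_x,\qquad\Sigma=\{\infty\}.$$
The map $a:E\otimes F_\infty\to V$ is an isomorphism, and the points $W(\mathcal E)$ are exactly the $A$-stable points of the big cell.

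The gauge group $1+V_-$ acts on $J$ through the norm, which maps it onto the kernel of $J\to\operatorname{Jac}(X)$. The $\wp$-functions are invariant under a separate gauge transformation of each $W_i$. The first assertion now follows from Theorem 3.1.

The subvariety $\bar B$ maps onto each Jacobian. Under the last hypothesis it is therefore the whole product. $\square$

In particular, inequivalent solutions on smooth curves are coupled only through the determinants of their bundles, whatever their ranks. This coupling does occur. For two elliptic curves joined by an isogeny of degree greater than one, with the same local parameter $z^{-1}$, the group $\bar B$ is one-dimensional.

### 4.3 The KdV hierarchy

Let $z^2W\subset W$ and $F_0=\mathbb C(z^2)$. Put $\mu(z)=w_1/w_0$. Up to an additive constant, $\mu$ is the value at $\mathbf t=0$ of the formal solution $z+O(z^{-1})$ of the Riccati equation
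$$\mu^2-\partial_1\mu+u=z^2,\qquad u=2\partial_1^2\log\tau_W.$$

The space $W$ is a $\mathbb C[z^2]$-lattice in $w_0(F_0+F_0\mu)$. Hence $A(W)=\mathbb C[z^2]$ unless $\mu$ is quadratic over $F_0$, which is the finite-gap case. Two such points are equivalent exactly when their $F_0$-spans differ by a factor in $V^\times$. This means that their series $\mu$ lie in the same orbit of $PGL_2(F_0)$.

The Jacobian of $\mathbb P^1$ is trivial, and the initial jet of a KdV solution is arbitrary. Corollary 4.1 therefore gives the following.

**Corollary 4.2.** *Let $u_1,\dots,u_N$ solve the KdV hierarchy. Suppose that no $\mu_i$ is quadratic over $\mathbb C(z^2)$, and that no two are related by a Möbius transformation over $\mathbb C(z^2)$. Then the functions $\partial_1^ku_i(\mathbf t)$, for $k\ge0$ and $1\le i\le N$, are algebraically independent.*

As an example, take the Witten–Kontsevich and Brézin–Gross–Witten solutions. Up to scaling, their initial data are $u=2x$ and $u=\frac14(1-x)^{-2}$, where $x=t_1$. Their series $\mu$ are the logarithmic derivatives of the asymptotic series of the Airy and Bessel functions. Both diverge, so neither is algebraic.

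The first series lies in the field of series $\sum c_nz^{-n}$ with $|c_n|\le C^n(n!)^{1/3}$ for large $n$. The second does not, since the coefficients of the Bessel series grow like $n!$ up to an exponential factor. The two are therefore not related by a Möbius transformation. These two solutions and all their $x$-derivatives are algebraically independent.
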